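\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fdp}{\mathrm{FDP}}
\newcommand{\fdr}{\mathrm{FDR}}
\newcommand{\del}{\operatorname{del}}
\newcommand{\cfbh}{\textnormal{\texttt{cfBH}}}

\title{Selection by Prediction with Post Hoc Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conformal selection procedure of Jin and Cand\`es shortlists candidates whose unobserved outcomes exceed given thresholds, with control of the false discovery rate (FDR). The guarantee requires the thresholds to be independent of the calibration data and of the other test units. Without this hypothesis the FDR can equal one. We remove the hypothesis by adding a small offset to the conformal p-values. For the clipped score and a common threshold chosen in any way, we find the exact worst-case distribution of the false discovery proportion, for all sample sizes and all step-up rules. It is attained by a perfect predictor. This yields finite-sample FDR control at level $q$ with an explicit offset, which for small $q$ is $(1+o(1))\sqrt{2q\nu\log(1/q)}$. Here $\nu=1/m+1/(n+1)$, with $n$ calibration and $m$ test samples. As $q\to0$, no selection rule of any kind improves the leading constant, as measured by expected true discoveries. For a fixed score and arbitrary individual thresholds, the offset $\sqrt{q\nu/2}$ suffices and is asymptotically sharp for every $q$. We also characterize the symmetric threshold rules that need no offset. They include all order statistics of the calibration outcomes.
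\end{abstract}

\section{Introduction}

A screening pipeline has to decide what counts as a good candidate and which candidates to pursue. The first decision is often made with the data in view. An investigator looks at past outcomes and at the predictions for the new batch, tries several standards of success, and keeps one that gives a useful shortlist. This paper asks what that freedom costs.

Formally, we observe calibration data $\{(X_i,Y_i)\}_{i=1}^n$ and test covariates $\{X_{n+j}\}_{j=1}^m$. The real-valued test outcomes $Y_{n+j}$ are unobserved. Given thresholds $c_1,\dots,c_m$, the error of a selection set $\cR\subseteq\{1,\dots,m\}$ is measured by
\[
\fdp=\frac{\#\{j\in\cR: Y_{n+j}\le c_j\}}{1\vee|\cR|},\qquad \fdr=\EE[\fdp].
\]
\citet{JC} introduced \cfbh, which applies the Benjamini--Hochberg (BH) procedure \citep{BH} to conformal p-values. Their main theorem gives $\fdr\le q$ for i.i.d.\ data and a monotone score, under one further hypothesis: for each $j$, the calibration samples, the pair $(X_{n+j},Y_{n+j})$ and the pairs $(X_{n+l},c_l)$, $l\ne j$, are mutually independent. Their version for exchangeable data has an analogous condition. They caution that the threshold should not depend on the calibration data. The hypothesis fails in several natural situations.

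\paragraph{Candidate screening.} A recruiter sets the bar from the records of past hires, and moves it if the shortlist is too long or too short.

\paragraph{Drug discovery.} A chemist asks for compounds that beat the best one measured so far, or compares the shortlists for several affinity cutoffs before choosing one.

\paragraph{Counterfactual inference.} The threshold $c_j$ is the observed outcome of a treated unit, and $Y_{n+j}$ is its outcome had nobody been treated. If treated units affect one another, then $c_j$ depends on the other test units.

\subsection{Why lowering the nominal level is insufficient}\label{sec:why}

Fix a predictor $\hat\mu$ and a common threshold $c_j\equiv\tau$. \citet{JC} recommend the clipped score $M\ind\{y>\tau\}-\hat\mu(x)$ with $M$ large. Its conformal p-values are
\begin{equation}\label{eq:clip}
p_j(\tau)=\frac{1+\#\{i\le n: Y_i\le\tau,\ \hat\mu(X_i)\ge\hat\mu(X_{n+j})\}}{n+1}.
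\end{equation}

Suppose the predictor is perfect, with $Y=\hat\mu(X)$ uniform on $(0,1)$. Let $\tau$ be the largest prediction in the test batch. No test outcome exceeds $\tau$, yet the top test unit has p-value $1/(n+1)$. Hence \cfbh\ has $\fdr=1$ whenever $n+1\ge m/q$. No reduction of the level that depends only on $q$ and $m$, such as those of \citet{BY} and \citet{Su}, can repair this.

Dependence on the calibration data alone is also harmful. In the same model take $m=1$ and $q=1/(n+1)$, and place $\tau$ just below the upper end of the longest spacing of the calibration outcomes. The FDR is then arbitrarily close to the expected length of that spacing, which is $q\sum_{i=1}^{n+1}1/i$.

\subsection{Conformal p-values with an offset}

We run BH on $p_j+\delta$, where $\delta\ge0$ is deterministic. Throughout, put
\[
\nu=\frac1m+\frac1{n+1}.
\]
Theorem~\ref{thm:main} gives an explicit offset of order $\sqrt\nu$ for which $\fdr\le q$ with no hypothesis on $\tau$. It rests on Theorem~\ref{thm:exact}, which identifies the least favorable distribution exactly. Theorem~\ref{thm:fixed} treats individual thresholds. Theorem~\ref{thm:free} describes when $\delta=0$ is enough. Theorem~\ref{thm:power} is a matching lower bound for all selection rules.

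\subsection{Related work}

Conformal selection builds on the analysis of conformal p-values by \citet{Bates} and \citet{MR}. It has been extended to covariate shift \citep{JCw}, data-dependent scores \citep{BJ}, interactive screening \citep{ACS} and post hoc nominal levels \citep{ZS}. These works adapt the way in which given hypotheses are tested. Here the hypotheses themselves are chosen from the data.

For a \emph{fixed} score, two lines of work come closest. The first bounds the largest FDP over all self-consistent rejection sets \citep{DSZ,Su}. Su's argument, applied to the oracle conformal p-values, gives $\fdr\le q\log(e/q)$ for arbitrary thresholds. We borrow that reduction and its extremal example in the proof of Theorem~\ref{thm:fixed}. The second line constructs high-probability envelopes for the oracle p-values \citep{GBR,SJC}. These give FDP confidence bounds that hold for all p-value cutoffs at once. Additive offsets and exponential supermartingales were used for simultaneous FDP bounds by \citet{KS} and \citet{KR}. Our supermartingale is a modified power of the reverse martingale of \citet{BC} and \citet{MR}.

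These arguments do not cover~\eqref{eq:clip}, because the score changes with $\tau$ and there is no single vector of oracle p-values. One has to control a supremum over quadrants in the plane. \citet{AB} showed that the Gaussian limit of the bivariate Kolmogorov--Smirnov statistic is largest under a distribution supported on a diagonal. Theorem~\ref{thm:exact} is in that spirit. It holds in finite samples, and for a statistic that is not monotone in the calibration/test labels. Its proof uses the involutions of \citet{BK}. Finally, the stability of order statistics under swaps, which underlies Theorem~\ref{thm:free}, is familiar from selective conformal prediction \citep{Bao,JR}.

\section{Methodology}

\subsection{Selection with offset conformal p-values}

We assume throughout that $Z_i=(X_i,Y_i)$, $1\le i\le n+m$, are exchangeable, and that $q\in(0,1)$. This covers i.i.d.\ sampling and sampling without replacement. Ties are allowed. Predictors and score functions are trained on separate data and treated as fixed. A threshold is called \emph{arbitrary} if it may be any random variable on the same probability space as the data.

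\begin{algorithm}[h]
\caption{$\cfbh_\delta$: conformal selection with an offset}
\begin{algorithmic}[1]
\REQUIRE Conformal p-values $p_1,\dots,p_m$, level $q$, offset $\delta\ge0$.
\STATE Set $r_k=0\vee\lfloor(n+1)(qk/m-\delta)\rfloor$ for $k=0,\dots,m$.
\STATE Let $k^*$ be the largest $k\ge0$ with $\#\{j:(n+1)p_j\le r_k\}\ge k$.
\ENSURE $\cR=\{j:(n+1)p_j\le r_{k^*}\}$.
\end{algorithmic}
\end{algorithm}

This is BH applied to $p_j+\delta$, and $|\cR|=k^*$. The case $\delta=0$ is \cfbh\ with deterministic p-values. If Step~1 is replaced by any fixed integers $0=r_0\le r_1\le\dots\le r_m\le n$, we call the result a \emph{step-up rule}.

\subsection{Finite sample FDR control}

\begin{theorem}\label{thm:main}
Let $\ell=\log(e/q)$ and $\Lambda=\ell+\log\ell+4$, and suppose $\delta\ge\sqrt{2q\nu\Lambda}$. For all $n,m\ge1$ and an arbitrary common threshold $\tau$, $\cfbh_\delta$ with the p-values~\eqref{eq:clip} satisfies $\fdr\le q$.
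\end{theorem}

The investigator may therefore inspect the shortlists for all thresholds before reporting one.

The main step is an exact description of the worst case. Fix a step-up rule. For a binary word $w$ with $k$ ones, $1\le k\le m$, define
\[
\phi(w)=\frac1k\,\#\{\text{ones of $w$ that have fewer than $r_k$ zeros to their right}\}.
\]
Set $\phi(w)=0$ if $w$ has no ones. Let $\xi$ be a uniformly random word with $m$ ones and $n$ zeros, and put
\[
\Phi=\max_{1\le s\le n+m}\phi(\xi_1\cdots\xi_s).
\]

\begin{theorem}\label{thm:exact}
Consider any step-up rule applied to the p-values~\eqref{eq:clip}.
\begin{enumerate}
\item[(i)] For all exchangeable data, all $\hat\mu$ and arbitrary $\tau$, we have $\PP(\fdp>x)\le\PP(\Phi>x)$ for every $x$.
\item[(ii)] Suppose the data are i.i.d.\ with $Y=\hat\mu(X)$ uniform on $(0,1)$. There is a threshold $\tau$, computed from the observed data, for which $\fdp$ has the law of $\Phi$. For this $\tau$, no set of at least $|\cR|$ test units has a smaller FDP than $\cR$.
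\end{enumerate}
\end{theorem}

Thus the worst-case FDR is exactly $\EE\Phi$, and a step-up rule is valid for arbitrary $\tau$ if and only if $\EE\Phi\le q$. If $\EE\Phi>q$, then every procedure that always selects at least as many units is invalid as well. The number $\EE\Phi$ depends only on $n$, $m$ and $(r_k)$, and can be evaluated by simulating random words. This determines the best offset for every $(n,m,q)$. Theorem~\ref{thm:main} is a closed-form upper bound on it.

\subsection{Extension to individual thresholds}

Now let $V$ be a fixed score that is monotone, meaning that $V(x,y)$ is nondecreasing in $y$. An example is $y-\hat\mu(x)$. The conformal p-values are
\begin{equation}\label{eq:fixed}
p_j=\frac{1+\#\{i\le n: V(X_i,Y_i)\le V(X_{n+j},c_j)\}}{n+1}.
\end{equation}

\begin{theorem}\label{thm:fixed}
Let $0<\delta\le q$, and let $c_1,\dots,c_m$ be arbitrary. Then $\cfbh_\delta$ with the p-values~\eqref{eq:fixed} satisfies
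\begin{equation}\label{eq:fixedbound}
\fdr\le q-\delta+\frac{q\nu}{2\delta}.
\end{equation}
In particular, $\delta=\sqrt{q\nu/2}$ gives $\fdr\le q$. If $\delta=\kappa\sqrt\nu$ with $\kappa>0$ and $q$ fixed, the worst-case FDR is
\[
q+\Big(\frac q{2\kappa}-\kappa+o(1)\Big)\sqrt\nu\qquad\text{as }\min(n,m)\to\infty.
\]
\end{theorem}

So~\eqref{eq:fixedbound} is sharp to second order for every $\kappa$ and every ratio $m/n$. An offset larger than $q$ selects nothing and is trivially valid.

\subsection{Thresholds that need no offset}

Suppose that $\tau=T(Y_1,\dots,Y_n)$ for a symmetric function $T$ specified in advance. Let the score be a member $V_\tau$ of a fixed, jointly measurable family of monotone scores. This includes both fixed and clipped scores. For $y\in\RR^{n+1}$, write $y_{-i}$ for $y$ without its $i$-th entry.

\begin{theorem}\label{thm:free}
The following are equivalent.
\begin{enumerate}
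\item[(a)] \cfbh\ has $\fdr\le q$ for all $m$ and $q$, all exchangeable data and all families $(V_\tau)$.
\item[(b)] For every $y\in\RR^{n+1}$, the value $T(y_{-i})$ is the same for all $i$ that satisfy $y_i\le T(y_{-i})$.
\end{enumerate}
\end{theorem}

Every order statistic satisfies (b). Indeed, if $y_i$ is at most the $l$-th smallest entry of $y_{-i}$, then that entry is the $(l+1)$-th smallest entry of $y$. Unmodified \cfbh\ can therefore be used to find candidates that beat the best calibration outcome, or a prespecified empirical quantile. The sample mean violates (b) for $n\ge2$, as $y=(0,1,n,\dots,n)$ shows.

\subsection{Asymptotic analysis and optimality of the offset}

The offset has little effect on large shortlists. Suppose \cfbh\ at a level $q'<q$ selects $k\ge m\delta/(q-q')$ units. Each of them has $p_j+\delta\le qk/m$, so $\cfbh_\delta$ at level $q$ selects them all. When a positive fraction of the batch is selected, the cost is thus a change of order $\sqrt\nu$ in the level.

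A different kind of procedure might be expected to do better, for instance by refitting the model or by randomizing. The next theorem rules this out for small $q$. A \emph{selection rule} $\cS(\tau)$ is any measurable function of $\tau$, the calibration data, the test covariates and an independent random seed. We take covariates in $[0,1]$ and $\hat\mu(x)=-x$.

\begin{theorem}\label{thm:power}
For every $\varepsilon\in(0,1)$ there is $q_0>0$ such that the following holds for each $q<q_0$ and all sufficiently large $n$ and $m$. Let $\cS$ be any selection rule with $\fdr\le q$ for all i.i.d.\ data and arbitrary $\tau$. Then there are a distribution and a constant threshold for which $\cS$ makes fewer true discoveries in expectation than $\cfbh_\delta$ with the p-values~\eqref{eq:clip} and
\[
\delta=(1-\varepsilon)\sqrt{2q\nu\log(1/q)}.
\]
\end{theorem}

For small $q$, Theorem~\ref{thm:main} shows that $\cfbh_\delta$ with $1+\varepsilon$ in place of $1-\varepsilon$ is itself such a rule. The rate and the leading constant are therefore both optimal.

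\section{Discussion}

The independence hypothesis in conformal selection can be dropped. This costs nothing for order statistics, an offset $\sqrt{q\nu/2}$ for a fixed score, and about $\sqrt{2q\nu\log(1/q)}$ for the clipped score.

Some limitations remain. A nonempty output of $\cfbh_\delta$ has more than $m\delta/q$ elements. When very few candidates are promising, other sequences $(r_k)$ are preferable, and Theorem~\ref{thm:exact} calibrates any of them. The closed form in Theorem~\ref{thm:main} is shown to be sharp only as $q\to0$. For fixed $q$ we know the best offset, but we have not determined the best constant among all selection rules. The necessity in Theorem~\ref{thm:free} refers to all score families, and a particular score may tolerate more threshold rules.

\appendix
\section{Technical proofs}

\subsection{Two lemmas on binary words}

Fix a length, a number of ones and integers $b_l$. The set of all words $w$ with this length and number of ones that satisfy $w_1+\dots+w_l\ge b_l$ for every $l$ is called a \emph{staircase set}. Let $h_1(w)$ be the number of zeros before the first one of $w$. For $l\ge2$, let $h_l(w)$ be the number of zeros between its $(l-1)$-th and $l$-th ones. Write $\del_iw$ for $w$ without its $i$-th letter.

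\begin{lemma}\label{lem:toggle}
Let $\cU$ be a staircase set of words with $L$ ones. There is a bijection $\psi:\cU\to\cU$ with $h_{l+1}(\psi(w))\ge h_l(w)$ for $1\le l<L$.
\end{lemma}

\begin{proof}
Assume $\cU\neq\varnothing$. Encode $w$ by $z_l=h_1+\dots+h_l$, with $z_0=0$. For $1\le b\le L$, the first $i$ letters contain at least $b$ ones if and only if $z_b\le i-b$. Hence $\cU$ is the set of integer vectors with $0\le z_1\le\dots\le z_L$ and $z_l\le J_l$, for suitable integers $J_l$.

Let $l<L$. With the other coordinates fixed, $z_l$ ranges over the interval $[z_{l-1},J_l\wedge z_{l+1}]$. The reflection
\[
z_l\mapsto z_{l-1}+(J_l\wedge z_{l+1})-z_l
\]
is therefore an involution of $\cU$. Apply these involutions in the order $l=L-1,\dots,1$, and call the result $z'$. At step $l$, the coordinates $l-1$ and $l$ still have their original values, and coordinate $l+1$ has its final value. Thus $z_l'\le z_{l-1}+z_{l+1}'-z_l$. This is the required inequality $z'_{l+1}-z'_l\ge z_l-z_{l-1}$.
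\end{proof}

\begin{lemma}\label{lem:delete}
Let $\cA$ be a set of words that is closed under taking prefixes and under inserting zeros. Let $\cU$ be a staircase set of words of length $s$. Then $\#\{w\in\cU:\del_iw\in\cA\}$ is nonincreasing in $i\in\{1,\dots,s\}$.
\end{lemma}

\begin{proof}
Fix $i<s$. We construct a bijection $\Psi$ of $\cU$ such that $\del_{i+1}w\in\cA$ implies $\del_i\Psi(w)\in\cA$. Write $w=\alpha\,a\,a'\,\gamma$, where $a$ and $a'$ are the letters in positions $i$ and $i+1$.

If $\alpha\,a'a\,\gamma\in\cU$, let $\Psi(w)$ be this word. This defines an involution on the words concerned, and $\del_i\Psi(w)=\del_{i+1}w$.

The exchange affects only the $i$-th prefix sum. So the remaining words are exactly those $\alpha10\gamma\in\cU$ in which $\alpha$ has $b_i-1$ ones. For each such $\alpha$, the possible $\gamma$ form a staircase set. Let $\psi$ be its bijection from Lemma~\ref{lem:toggle}, and set $\Psi(\alpha10\gamma)=\alpha10\psi(\gamma)$.

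Suppose that $\del_{i+1}w=\alpha1\gamma$ lies in $\cA$. If $\gamma$ has no ones, then $\del_i\Psi(w)$ is the prefix $\alpha$ followed by zeros, and so lies in $\cA$. Otherwise let $\gamma$ have $L\ge1$ ones, and write $h_l=h_l(\gamma)$ and $h'_l=h_l(\psi(\gamma))$. The word
\[
\alpha\,1\,0^{h_1}1\cdots0^{h_{L-1}}1
\]
is a prefix of $\alpha1\gamma$. Since $h'_{l+1}\ge h_l$, inserting zeros into it produces
\[
\del_i\Psi(w)=\alpha\,0^{1+h_1'}\,1\,0^{h_2'}1\cdots0^{h_L'}1\,0\cdots0 .
\]
Hence $\del_i\Psi(w)\in\cA$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

\paragraph{Reduction to words.} Break ties among predictions and among outcomes with auxiliary i.i.d.\ uniform variables. Number the $n+m$ pooled units by decreasing prediction. Give unit $s$ the label $\xi_s=1$ if it is a test unit, and $\xi_s=0$ otherwise. Condition on the unordered pooled data, including the auxiliary variables. By exchangeability, $\xi$ is a uniform word. Let $W_s$ list the labels of units $1,\dots,s$ in order of decreasing \emph{outcome}.

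Suppose $|\cR|=k\ge1$. The p-value~\eqref{eq:clip} is a nonincreasing function of the prediction, so $\cR$ consists of the first $k$ test units. Let $s$ be the number of the last of them. Among units $1,\dots,s$, those with outcome at most $\tau$ form a suffix of $W_s$. The ones in this suffix are the false discoveries. The suffix has fewer than $r_k$ zeros, because the p-value of unit $s$ is at most $r_k/(n+1)$. Therefore
\begin{equation}\label{eq:pathwise}
\fdp\le\max_s\phi(W_s)\qquad\text{for every }\tau.
\end{equation}

\paragraph{Part (i).} Fix $x\ge0$. Call a word $w$ \emph{safe} if $\phi(w)\le x$. Let $\cA$ be the set of words with at most $m$ ones all of whose prefixes, including the word itself, are safe. Inserting zeros cannot increase $\phi$, so $\cA$ satisfies the hypotheses of Lemma~\ref{lem:delete}. With $W_0$ the empty word, define
\[
E_s=\{W_s\in\cA,\text{ and $W_t$ is safe for all }t>s\},\qquad 0\le s\le n+m.
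\]
By~\eqref{eq:pathwise}, $E_0$ implies $\fdp\le x$. Since $W_{n+m}$ is a uniform word, $\PP(E_{n+m})=\PP(\Phi\le x)$. It remains to prove $\PP(E_{s-1})\ge\PP(E_s)$.

Condition further on $\xi_{s+1},\dots,\xi_{n+m}$. Then $W_s$ is uniform among the words of length $s$ with a known number of ones, and it determines $W_t$ for all $t\ge s$. Let $\cU$ be the set of values of $W_s$ for which $W_s,\dots,W_{n+m}$ are all safe.

We claim that $\cU$ is a staircase set. For $t\ge s$, the number $k$ of ones in $W_t$ is known. The word $W_t$ is safe if and only if its last $t\wedge(\lfloor xk\rfloor+r_k)$ letters contain at most $\lfloor xk\rfloor$ ones. These letters consist of known labels and a suffix of $W_s$ of known length. So safety of $W_t$ is an upper bound on one suffix sum of $W_s$, or equivalently a lower bound on one prefix sum. This proves the claim.

Let $i$ be the position of unit $s$ in $W_s$. It is known, and $\del_iW_s=W_{s-1}$. Then
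\[
E_{s-1}=\{W_s\in\cU,\ \del_iW_s\in\cA\},\qquad E_s=\{W_s\in\cU,\ \del_sW_s\in\cA\}.
\]
As $i\le s$, Lemma~\ref{lem:delete} gives $\PP(E_{s-1})\ge\PP(E_s)$.

\paragraph{Part (ii).} For a perfect predictor, $W_s=\xi_1\cdots\xi_s$, so~\eqref{eq:pathwise} reads $\fdp\le\Phi$. If $\Phi=0$, any $\tau$ will do. Otherwise take a maximizing prefix, with $k$ ones, and put $a=k\Phi$. Let $\tau$ be the $(k-a+1)$-th largest test prediction. Fewer than $r_k$ calibration units lie between this test unit and the $k$-th one. So the first $k$ test units have $(n+1)p_j\le r_k$, and $|\cR|\ge k$. Only $k-a$ test outcomes exceed $\tau$. Hence every set of at least $k$ test units, including $\cR$, has FDP at least $a/k=\Phi$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

By Theorem~\ref{thm:exact}, it suffices to show $\EE\Phi\le q$. The variable $\Phi$ is nonincreasing in $\delta$ and vanishes if $\delta\ge q$. We may therefore assume $\delta=\sqrt{2q\nu\Lambda}<q$.

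\paragraph{Step 1: a scan statistic.} The zeros of $\xi$ cut it into $n+1$ possibly empty runs of ones, of lengths $G_1,\dots,G_{n+1}$. For a possibly empty interval $I\subseteq\{1,\dots,n+1\}$, put
\[
g(I)=\frac1m\sum_{i\in I}G_i,\qquad u(I)=\frac{|I|}{n+1},\qquad \Theta=\max_{I:\,u(I)\le q-\delta}\frac{g(I)}{u(I)+\delta}.
\]
Consider a prefix of $\xi$ with $k$ ones and $r_k\ge1$. The ones counted by $\phi$ lie in at most $r_k$ consecutive runs, and $r_k/(n+1)+\delta\le qk/m\le q$. Hence $\Phi\le q\Theta$, and we must show $\EE\Theta\le1$.

\paragraph{Step 2: independent runs.} Let $\tilde\Theta$ be the same function of i.i.d.\ geometric variables on $\{0,1,\dots\}$ with mean $\lambda=m/(n+1)$. Their sum $K$ has mean $m$ and variance $m^2\nu$. Given $K=k$, they are distributed as the run lengths of a uniform word with $k$ ones and $n$ zeros. We claim that
\[
\EE[\tilde\Theta\mid K=k]\ge(1\wedge k/m)\,\EE\Theta.
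\]
Deleting uniformly chosen ones from a uniform word leaves a uniform word. For $k\ge m$, the claim follows because $\Theta$ is nondecreasing in $G$. For $k<m$, deleting $m-k$ ones from $\xi$ gives run lengths with conditional mean $(k/m)G$. The claim then follows because $\Theta$ is convex and positively homogeneous in $G$.

Since $\EE(m-K)_+=\frac12\EE|K-m|\le m\sqrt\nu/2$, we get $\EE\tilde\Theta\ge(1-\sqrt\nu/2)\EE\Theta$. Here $\nu<1$, because $\delta<q$. It is thus enough to prove
\begin{equation}\label{eq:goal}
\EE\tilde\Theta\le1-\sqrt\nu/2.
\end{equation}
From now on the $G_i$ are the i.i.d.\ geometric variables.

\paragraph{Step 3: a tail bound.} For $t>0$, let $H_t=\max_I\{e^{-t}g(I)-u(I)\}$, with the maximum over all intervals. We show that
\begin{equation}\label{eq:tail}
\PP(H_t>h)\le(2+2t^2/\nu)\,e^{-2th/\nu},\qquad h\ge0.
\end{equation}
Put $\beta=2t/(1+1/\lambda)=2t/((n+1)\nu)$ and $\zeta_i=\beta(e^{-t}G_i/\lambda-1)$. Then $2tH_t/\nu=\max_I\sum_{i\in I}\zeta_i$. The number $\gamma=\log(1+(1-e^{-\beta})/\lambda)$ satisfies $\EE e^{\gamma G_i}=e^\beta$. Using $1/\log(1+v)\le1/v+1/2$ and $\beta\le e^{\beta/2}-e^{-\beta/2}$, we find
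\[
\frac{\beta}{\lambda\gamma}\le\frac\beta{1-e^{-\beta}}+\frac\beta{2\lambda}\le e^{\beta/2}+\frac\beta{2\lambda}\le e^t.
\]
Hence $\beta e^{-t}/\lambda\le\gamma$, and so $\EE e^{\zeta_i}\le1$.

Consider the recursion $D_0=0$, $D_i=(D_{i-1}+\zeta_i)_+$ of \citet{Lin}, and put $\iota_i=D_i-D_{i-1}-\zeta_i\ge0$. Then $\max_iD_i=2tH_t/\nu$, and $e^{D_i}\le e^{D_{i-1}+\zeta_i}+\iota_i$. So $e^{D_i}-\sum_{j\le i}\iota_j$ is a supermartingale. Stopping when $D_i$ first exceeds $y$ gives
\[
e^y\,\PP\big(\max_iD_i>y\big)\le1+\EE\sum_{i=1}^{n+1}\iota_i=1+\EE D_{n+1}+(n+1)\beta(1-e^{-t}).
\]
The last term is at most $2t^2/\nu$. Also, $D_{n+1}$ is the largest partial sum of the reversed sequence $\zeta_{n+1},\zeta_n,\dots$. Ville's inequality gives $\PP(D_{n+1}>y)\le e^{-y}$, so $\EE D_{n+1}\le1$. This proves~\eqref{eq:tail}.

\paragraph{Step 4: integration.} Take $t=\delta/(2q)<1/2$, so that $\nu=2qt^2/\Lambda$. We have
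\begin{equation}\label{eq:split}
\tilde\Theta\le e^t\,\frac{q-\delta+H_t}{q}+(\tilde\Theta-e^t)_+ .
\end{equation}
Indeed, if $H_t\le\delta$, then $(u+H_t)/(u+\delta)$ is nondecreasing in $u$, and the first term bounds $\tilde\Theta$. If $H_t>\delta$, the first term is at least $e^t$.

Let $C=2+2t^2/\nu=2+\Lambda/q$. Since $\ell\ge1$, we have $5\le\Lambda\le5\ell$ and $C\le7\ell/q$. As $\log7<2$, it follows that $1+\log C\le\Lambda-2$. Integrating the minimum of $1$ and the bound~\eqref{eq:tail} gives
\[
\EE H_t\le\frac\nu{2t}(1+\log C)\le qt\Big(1-\frac2\Lambda\Big).
\]
The first term in~\eqref{eq:split} therefore has mean at most $e^t(1-t-2t/\Lambda)\le1-2t/\Lambda$.

For the second term, note that $\tilde\Theta>e^s$ implies $H_s>\delta$, and that $2\delta/\nu=2\Lambda/t$. Substituting $s=t(1+z)$ and using $2+2s^2/\nu\le Ce^{2z}$, we obtain
\[
\EE(\tilde\Theta-e^t)_+\le\int_t^\infty e^s(2+2s^2/\nu)e^{-2\Lambda s/t}\,ds\le\frac{tCe^{t-2\Lambda}}{2\Lambda-2-t}\le\frac{te^{-\Lambda}}\Lambda.
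\]
Thus $\EE\tilde\Theta\le1-(2-e^{-5})t/\Lambda$. Finally, $q\Lambda\le5q\ell\le5$ gives $\sqrt\nu/2=(t/\Lambda)\sqrt{q\Lambda/2}\le1.6\,t/\Lambda$. This proves~\eqref{eq:goal}. \qed

\subsection{Proof of Theorem~\ref{thm:fixed}}

\paragraph{Upper bound.} Order the pooled scores $V(Z_i)$ increasingly, breaking ties at random. The labels again form a uniform word. Let $N_r$ be the number of ones before the $r$-th zero, with $N_0=0$. Suppose $|\cR|=k$ and $j$ is a false discovery. By monotonicity, fewer than $r_k$ calibration scores are at most $V(Z_{n+j})$. Hence
\[
\fdp\le\Phi':=\max_{1\le k\le m}\frac{N_{r_k}\wedge k}k .
\]
Put $a=(n+1)\delta$, $\lambda=m/(n+1)$ and $R=r_m$. If $R=0$, nothing is selected. Otherwise, since $r_k\ge1$ implies $k\ge\lambda(r_k+a)/q$, we have $\Phi'\le qQ/\lambda$, where $Q=\max_{1\le r\le R}N_r/(r+a)$.

Given $N_R$, the letters before the $R$-th zero form a uniform word. Erase them one at a time from the right. When $i$ zeros and $k$ ones remain, set
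\[
M=\Big(\frac{i+k+b}{i+b}\Big)^{\theta},\qquad b=a+1,\quad\theta=2a+1.
\]
We claim that $M$ is a supermartingale. The next letter erased is a zero with probability $i/(i+k)$. So the conditional mean of the next value, divided by $M$, equals
\begin{equation}\label{eq:ratio}
\Big(1-\frac1{i+k+b}\Big)^\theta\Big(1+\frac{f(i+b)}{i+k}\Big),\qquad f(y)=(y-b)\big\{(1-1/y)^{-\theta}-1\big\}.
\end{equation}
With $d_j=\theta(\theta+1)\cdots(\theta+j-1)/j!$, we have $f(y)=\theta+\sum_{j\ge1}(d_{j+1}-bd_j)y^{-j}$ for $y>1$. Since $d_{j+1}/d_j=(\theta+j)/(j+1)\le(\theta+1)/2=b$, the function $f$ is nondecreasing. Replacing $f(i+b)$ by $f(i+k+b)$ turns~\eqref{eq:ratio} into $1$, which proves the claim.

The erasure passes through $(i,k)=(r-1,N_r)$ for every $r\le R$. Put $Q_0=N_R/(R+a)$. Ville's inequality gives $\PP(1+Q>y(1+Q_0)\mid N_R)\le y^{-\theta}$ for $y\ge1$. Integrating over $y$,
\[
\EE Q\le\EE Q_0+\frac{1+\EE Q_0}{2a}.
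\]
Now $\EE Q_0=\lambda R/(R+a)\le\lambda(1-\delta/q)$, and $(1+\lambda)/(\lambda a)=\nu/\delta$. Multiplying by $q/\lambda$ yields~\eqref{eq:fixedbound}.

\paragraph{Sharpness.} Let $X=Y$ be uniform on $(0,1)$, and let $V(x,y)=y$. If $\Phi'>0$, take a maximizing $k$. Give the $k$ smallest test units the $N_{r_k}$-th smallest test value as their threshold, and give the others the threshold $1$. Exactly these $k$ units are selected, and $\fdp=\Phi'$. So the worst-case FDR is $\EE\Phi'$.

The run lengths of a uniform word are Dirichlet--multinomial. Hence the variables $\{N_r/m-r/(n+1)\}/\sqrt\nu$ have mean zero and variance at most $1/4$. As $r/(n+1)\to t$, their finite-dimensional laws converge to those of a Brownian bridge $B(t)$. Restrict the maximum in $\Phi'$ to $k=\lceil tm/q\rceil$ with $t$ in a finite subset of $(0,q]$, pass to the limit, and then refine the subset. This gives
\[
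\liminf\frac{\EE\Phi'-q}{\sqrt\nu}\ge q\,\EE\sup_{0<t\le q}\frac{B(t)-\kappa}t .
\]
Write $B(t)=tW(s)$, where $s=(1-t)/t$ and $W$ is a Brownian motion. The supremum becomes that of $W(s)-\kappa(1+s)$ over $s\ge(1-q)/q$. The value at the left endpoint has mean $-\kappa/q$. The subsequent maximal increase is exponential with mean $1/(2\kappa)$. The right side thus equals $q/(2\kappa)-\kappa$, which matches~\eqref{eq:fixedbound}. \qed

\subsection{Proof of Theorem~\ref{thm:free}}

Assume (b). We adapt the leave-one-out argument of \citet{JC}. Fix $j$ and put $J=\{1,\dots,n,n+j\}$. Let $\tau_j$ be the common value in (b) for $y=(Y_i)_{i\in J}$, or $0$ if no index qualifies. Then $\tau_j$ is a symmetric function of $(Z_i)_{i\in J}$, and $\tau=\tau_j$ on the event $\{Y_{n+j}\le\tau\}$.

Let $F$ be the empirical distribution function of $(V_{\tau_j}(Z_i))_{i\in J}$, and put $v_l=V_{\tau_j}(X_{n+l},\tau_j)$. Let $K_j\ge1$ be the number of BH rejections when unit $j$ has p-value $0$ and each $l\ne j$ has p-value $F(v_l)$.

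Suppose $j$ is a false discovery, so that $V_{\tau_j}(Z_{n+j})\le v_j$. If $v_l\ge v_j$, then $F(v_l)=p_l$. If $v_l<v_j$, then $F(v_l)\le p_l\le p_j$. Only p-values that were already rejected have been lowered, so $K_j=|\cR|$. Also $F(V_{\tau_j}(Z_{n+j}))\le p_j$. Hence
\[
\frac{\ind\{j\in\cR,\ Y_{n+j}\le\tau\}}{1\vee|\cR|}\le\frac{\ind\{F(V_{\tau_j}(Z_{n+j}))\le qK_j/m\}}{K_j}.
\]
Condition on the unordered sample $(Z_i)_{i\in J}$ and on the other test units. Then $\tau_j$, $F$ and $K_j$ are fixed, and $Z_{n+j}$ is uniform on that sample. So the right side has mean at most $q/m$. Summing over $j$ gives (a).

Conversely, suppose (b) fails for some $y$, say at indices $1$ and $2$. Put $t_i=T(y_{-i})$, so that $y_i\le t_i$ for $i=1,2$ and $t_1\ne t_2$. Take $m=1$ and $q=1/(n+1)$. Let the data be a random permutation of the pairs $(i,y_i)$, and let $V_{t_i}(x,\cdot)=\ind\{x\ne i\}$ for $i=1,2$. A false discovery occurs whenever pair $1$ or pair $2$ is the test unit. Thus $\fdr\ge2q$. \qed

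\subsection{Proof of Theorem~\ref{thm:power}}

Fix $\eta\in(0,10^{-3})$, small in terms of $\varepsilon$, and then $q<\eta^2/4$, small in terms of $\eta$. Put $\kappa=(1-\varepsilon)\sqrt{2q\log(1/q)}$, so that $\delta=\kappa\sqrt\nu$. Suppose the conclusion fails along a sequence with $\min(n,m)\to\infty$. Along this sequence there are valid rules $\cS$ whose expected number of true discoveries is at least that of $\cfbh_\delta$, for every distribution and every constant threshold. Constants below may depend on $\eta$ and $q$. We call a unit \emph{null} if its outcome is at most the threshold.

\paragraph{Step 1: a prior.} Let $X$ be uniform on $[0,1]$. Place $L=\lfloor\eta^2/(2q)\rfloor$ consecutive blocks of length $2q/\eta$ at the right end of $[0,1]$, numbered from left to right. They lie in $[1-\eta,1]$. Set $Y=0$ to the left of the blocks. In block $l$, let $Y$ take the values $-l$ and $-l+1/2$. The conditional probability of $Y=-l$ is as follows.
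\begin{itemize}
\item It equals $w_l$ on an initial \emph{flat part} of length $g_l$.
\item It then rises linearly from $1/4$ to $3/4$ on a \emph{ramp} of length $\eta q$, with midpoint $u_l$.
\item It equals $1$ on the rest of the block.
\end{itemize}
For the threshold $\tau_l=-l$, no unit to the left of block $l$ is null, and every unit to its right is null. Choose $g_l$ to solve the linear equation
\[
\eta g_l+3\eta q/16=qu_l .
\]
The flat part and the ramp then fit in the block, and $\eta g_l\ge(1-2\eta)q$. Give the $w_l$ independent beta priors with mean $\eta$ and parameter sum $\eta ng_l$. From now on, expectations include the prior. The choice of $g_l$ says that
\begin{equation}\label{eq:balance}
\PP(X\le u_l,\ Y\le\tau_l)=qu_l.
\end{equation}

Let $\cD$ be generated by the calibration data, the test covariates and the seed. In Steps 2 and 3 we fix $l$, use the threshold $\tau_l$, and drop the index. Let $\pi_j=\PP(Y_{n+j}\le\tau\mid\cD)$ and $S_*=\{j:X_{n+j}\le u\}$. For a $\cD$-measurable set $S$, define
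\[
A(S)=\frac1m\sum_{j\in S}\big(\ind\{Y_{n+j}\le\tau\}-q\big),\qquad
D(S)=\frac{1-2q}m\Big\{\sum_{j\in S}(1-\pi_j)-\sum_{j\in S_*}(1-\pi_j)\Big\}.
\]
Then $\EE D(S)$ is an increasing affine function of the expected number of true discoveries of $S$. By~\eqref{eq:balance}, $\EE A(S_*)=0$. Let $\hat H$ be the empirical distribution function of the test covariates.

\paragraph{Step 2: the power of $\cfbh_\delta$.} Put
\[
\Gamma(x)=\frac{1+\#\{i\le n:X_i\le x,\ Y_i\le\tau\}}{n+1}+\delta-q\hat H(x).
\]
Then $\cR=\{j:X_{n+j}\le\hat u\}$, where $\hat u$ is the largest test covariate with $\Gamma(\hat u)\le0$, or $0$ if there is none. The function $x\mapsto\PP(X\le x,Y\le\tau)-qx$ is convex, vanishes at $u$, and has slope $1/2-q$ there. By the Dvoretzky--Kiefer--Wolfowitz inequality and $\operatorname{Var}(w)=O(\nu)$, its uniform distance from $\Gamma$ is $O(\sqrt\nu)$ in $L^2$. The largest spacing of the test covariates is $o(\sqrt\nu)$ in $L^2$. It follows that $\hat u-u$ and $D(\cR)$ are $O(\sqrt\nu)$ in $L^2$.

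Near $u$, the law of the data does not depend on $w$. Asymptotic equicontinuity of the empirical process gives, uniformly over $|x-u|\le C\sqrt\nu$ for each fixed $C$,
\[
\Gamma(x)=\Gamma(u)+(\tfrac12-q)(x-u)+o_P(\sqrt\nu),\qquad\hat H(x)-\hat H(u)=x-u+o_P(\sqrt\nu).
\]
The function $\Gamma$ changes sign between $\hat u$ and the next test covariate. Also, $\pi_j=1/2+O(|X_{n+j}-u|)$ near $u$. Hence
\[
D(\cR)=(\tfrac12-q)(\hat u-u)+o_P(\sqrt\nu)=-\Gamma(u)+o_P(\sqrt\nu).
\]
The $L^2$ bounds allow us to take expectations, and $\EE\Gamma(u)=\delta+O(\nu)$ by~\eqref{eq:balance}. Our assumption on $\cS$, averaged over the prior, now gives
\begin{equation}\label{eq:powerD}
\EE D(\cS)\ge\EE D(\cR)=-\delta+o(\sqrt\nu).
\end{equation}

\paragraph{Step 3: the FDP of any rule.} We claim that
\begin{equation}\label{eq:linear}
\fdp(\cS)-q\ge\frac{A(S_*)+D(\cS)}u-\mathrm{err},\qquad\EE|\mathrm{err}|=o(\sqrt\nu).
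\end{equation}
Let $\Delta=|\EE[w\mid\cD]-\eta|+\sup_x|\hat H(x)-x|+|A(S_*)|$, so that $\EE\Delta^2=O(\nu)$. The event $\{\Delta>\eta\}$ has probability $O(\nu)$ and contributes $O(\nu)$ to the error. So assume $\Delta\le\eta$, and put $d=|\cS\triangle S_*|/m$.

First suppose $d>1/50$. Units with $X_{n+j}\le1-\eta$ belong to $S_*$ and have $\pi_j=0$. Hence $D(\cS)\le(1-2q)(-d+4\eta)$, which gives $A(S_*)+D(\cS)\le-q$. So~\eqref{eq:linear} holds with no error.

Now suppose $d\le1/50$. Then $s=|\cS|/m\ge1/2$. The identity $\pi-q=(1-2q)(1-\pi)+(1-q)(2\pi-1)$ gives
\[
A(\cS)=A(S_*)+D(\cS)+(1-q)\rho+\chi,\qquad\rho=\frac1m\sum_{j\in\cS\triangle S_*}|2\pi_j-1|,
\]
where $\chi$ is $A(\cS)-A(S_*)$ minus its conditional mean given $\cD$. At most $m(d/2+2\Delta)$ test covariates lie within $d/4$ of $u$. All others have $|2\pi_j-1|\ge\min\{1/2,\,d/(4\eta q)\}\ge25d$. Hence $\rho\ge25d(d/2-2\Delta)$. Both $|s-u|$ and $|A(S_*)+D(\cS)|$ are at most $d+\Delta$. Since $\fdp(\cS)-q=A(\cS)/s$, we obtain
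\[
s\Big\{\fdp(\cS)-q-\frac{A(S_*)+D(\cS)}u\Big\}\ge\frac\rho2-|\chi|-2(d+\Delta)^2\ge d^2-|\chi|-C\Delta^2 .
\]
Moreover, $\EE[\chi^2\mid\cD]\le d/m+d^2\operatorname{Var}(w\mid\cD)\le Cd\nu$. If $d=0$, then $\chi=0$. Otherwise $(|\chi|-d^2)_+\le\min\{|\chi|,\chi^2/d^2\}$, so
\[
\EE[(|\chi|-d^2)_+\mid\cD]\le\min\{\sqrt{Cd\nu},\ C\nu/d\}\le(C\nu)^{2/3}.
\]
This proves~\eqref{eq:linear}.

\paragraph{Step 4: maximizing over thresholds.} Restore the index $l$. Write $A_l(S_*)+D_l(\cS)=\sqrt\nu\,(B_l+\zeta_l+\zeta_l')$, where $\sqrt\nu B_l$ is the conditional mean given $\cD$. Here $\zeta_l$ and $\zeta'_l$ are the centered and rescaled null counts in $S_*$ from the flat part and from the ramp. By~\eqref{eq:powerD}, $\EE B_l\ge-\kappa-o(1)$.

Given $\cD$, all the variables $\zeta_l,\zeta_l'$ are independent. The null count in flat part $l$ is beta-binomial. It has $(1+o_P(1))mg_l$ trials, mean parameter $\eta+o_P(1)$, and parameter sum $(1+\eta+o_P(1))ng_l$. Along a subsequence, the conditional law of $\zeta_l$ therefore converges in probability to $N(0,\sigma_l^2)$, where
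\[
\sigma_l^2=\eta(1-\eta)g_l\,\lim\frac1\nu\Big(\frac1m+\frac1{(1+\eta)n}\Big)\ge(1-4\eta)q.
\]
The conditional variances are bounded by a constant, so the convergence also holds in expected Wasserstein-$1$ distance.

Let $\tau$ be a threshold among $\tau_1,\dots,\tau_L$ that maximizes the FDP of $\cS$. Let $U_1,\dots,U_L$ be independent standard normal variables, independent of $\cD$. We use in turn the validity of $\cS$ together with~\eqref{eq:linear}, Jensen's inequality in $\zeta'$ together with the normal approximation, and Jensen's inequality in $B$:
\[
0\ge\EE\max_l\frac{B_l+\zeta_l+\zeta_l'}{u_l}-o(1)\ge\EE\max_l\frac{B_l+\sigma_lU_l}{u_l}-o(1)\ge\EE\max_l\frac{\sigma_lU_l-\kappa}{u_l}-o(1).
\]
The expected maximum of independent centered normal variables increases with their variances, and $1-\eta\le u_l\le1$. We conclude that
\[
\kappa\ge(1-\eta)\sqrt{(1-4\eta)q}\;\EE\max_{l\le L}U_l .
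\]
For fixed $\eta$, $\EE\max_{l\le L}U_l\sim\sqrt{2\log(1/q)}$ as $q\to0$. Choose $\eta$ so that $(1-\eta)\sqrt{1-4\eta}>1-\varepsilon$. For all sufficiently small $q$, the last display then contradicts the definition of $\kappa$. \qed

\end{document}
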